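\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem,booktabs,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem*{convention}{Convention}

\newcommand{\Case}[1]{\smallskip\noindent\emph{Case #1:}}
\newcommand{\Step}[1]{\smallskip\noindent\emph{Step #1:}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Tc}{\mathsf{T}^{\mathrm{c}}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\Db}{\mathsf{D}^b}
\newcommand{\KP}{\mathsf{K}(\mathsf{Proj}\mbox{-}\Lambda)}
\newcommand{\DM}{\mathsf{D}(\mathsf{Mod}\mbox{-}\Lambda)}
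\newcommand{\md}[1]{\mathsf{mod}\mbox{-}#1}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Zg}{Zg}
\DeclareMathOperator{\KG}{KGdim}
\DeclareMathOperator{\per}{\mathsf{per}}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\DeclareMathOperator{\coh}{\mathsf{coh}}
\DeclareMathOperator{\Coh}{\mathsf{Coh}}
\renewcommand{\phi}{\varphi}
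\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Krull-Gabriel dimension beyond derived-discrete algebras]{Krull-Gabriel dimension and the Ziegler spectrum beyond derived-discrete algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lambda$ be any connected finite-dimensional algebra over an algebraically closed field. We determine the Krull-Gabriel dimension of the homotopy category of projective $\Lambda$-modules and the Cantor-Bendixson rank of its Ziegler spectrum. Both are $0$ if $\Lambda$ is piecewise hereditary of Dynkin type, both are $2$ if $\Lambda$ is any other derived-discrete algebra or is piecewise hereditary of Euclidean type, and both are undefined in all remaining cases. We also prove that the derived-discrete algebras are the only ones over which all indecomposable complexes are pure-injective. This completes two theorems of Arnesen, Laking, Pauksztello and Prest \cite{ALPP} and answers a question of Bobi\'nski and Krause \cite{BK}.
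\end{abstract}

\maketitle

{\small
\setcounter{tocdepth}{1}
\tableofcontents
}

\section*{Introduction}

We compute the Krull-Gabriel dimension of the homotopy category $\KP$, and of the derived category $\DM$, for every finite-dimensional algebra $\Lambda$ over an algebraically closed field. The dimension is at most $2$ or else undefined, and it always agrees with the Cantor-Bendixson rank of the Ziegler spectrum. We also decide exactly when every indecomposable complex is pure-injective.

Krull-Gabriel dimension counts the steps needed to exhaust a category of coherent functors by repeatedly factoring out the objects of finite length. It was brought into representation theory by Geigle, who showed that the module category of a tame hereditary algebra has dimension $2$ \cite{Geigle}. It is undefined for wild hereditary algebras \cite{Baer} and for tubular algebras \cite{Geigle2}, while domestic string algebras realise arbitrarily large finite values \cite{LPP}. Prest has conjectured that a module category has finite dimension precisely when the algebra is domestic; see \cite{PreNBK}.

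For categories of complexes, attention has centred on the derived-discrete algebras of Vossieck \cite{Vossieck}. Bobi\'nski and Krause \cite{BK} computed the dimension of $\DM$ for these algebras and proved the lower bound $2$ for all others. Arnesen, Laking, Pauksztello and Prest \cite{ALPP} showed that $\KP$ has Krull-Gabriel dimension and Cantor-Bendixson rank $2$ when $\Lambda$ is derived-discrete and not of Dynkin type. In a related direction, Pastuszak \cite{Pas} found the values $0$, $2$ and $\infty$ for repetitive categories that are tame and locally support-finite. Our first theorem needs no hypothesis on the algebra.

\begin{introtheorem}\label{thm:A}
Let $\Lambda$ be a connected finite-dimensional algebra and let $\T$ be $\KP$ or $\DM$. The Krull-Gabriel dimension of $\T$ and the Cantor-Bendixson rank of $\Zg(\T)$ are both given by the following table.
\begin{center}\upshape\small
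\begin{tabular}{lcc}
\toprule
$\Lambda$ & $\KP$ & $\DM$\\
\midrule
piecewise hereditary of Dynkin type & $0$ & $0$\\
derived-discrete, of infinite global dimension & $2$ & $1$\\
any other derived-discrete algebra & $2$ & $2$\\
piecewise hereditary of Euclidean type & $2$ & $2$\\
every other algebra & undefined & undefined\\
\bottomrule
\end{tabular}
\end{center}
\end{introtheorem}

\noindent
Here `undefined' means that there is no ordinal value. The first three rows are due to \cite{BK,ALPP}, and the fourth follows quickly from \cite{Geigle,BK}. Our contribution is the last row. Bobi\'nski and Krause end their paper by asking whether the abelianisations of $\Db(\md{\Lambda})$ and of the stable category of the repetitive algebra always have the same Krull-Gabriel dimension. Theorem~\ref{thm:A} shows that they do; see Corollary~\ref{cor:BK}.

The other main theorem of \cite{ALPP} is that all indecomposable complexes over a derived-discrete algebra are pure-injective. We prove the converse.

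\begin{introtheorem}\label{thm:B}
Let $\Lambda$ be a connected finite-dimensional algebra and let $\T$ be $\KP$ or $\DM$. The following are equivalent:
\begin{enumerate}
\item $\Lambda$ is derived-discrete;
\item every indecomposable object of $\T$ is pure-injective;
\item every indecomposable object of $\T$ has local endomorphism ring.
\end{enumerate}
\end{introtheorem}

The proof of Theorem~\ref{thm:A} rests on counting points. Ziegler \cite{Ziegler} showed that, over a countable ring, the dimension is defined exactly when the spectrum is countable. In Section~\ref{sec:sparse} we introduce a substitute for countability, which we call \emph{sparseness}. It makes sense over fields of any cardinality and it passes to subcategories. Section~\ref{sec:quivers} describes the categories, attached to graded Dynkin and Euclidean quivers, that occur in our classification, and Section~\ref{sec:obstructions} collects obstructions to sparseness.

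In Section~\ref{sec:extensions} we determine how an exceptional object can be adjoined to one of these categories without destroying sparseness. Section~\ref{sec:KG} combines this with silting reduction \cite{AI} to prove Theorem~\ref{thm:A}. Silting reduction leads out of the class of ordinary algebras, so we work with dg algebras. The graded cycles that appear are closely related to the graded gentle one-cycle algebras of Kalck and Yang \cite{KY}, which also occur in the classification of derived-discrete graded algebras by Fushimi and Xing \cite{FX}. Theorem~\ref{thm:B} is proved in Section~\ref{sec:ind} by an independent argument.

\begin{convention}
The field $\kk$ is algebraically closed and $\Lambda$ is a finite-dimensional $\kk$-algebra. It is \emph{derived-discrete} if only finitely many indecomposable objects of $\Db(\md{\Lambda})$ have any given cohomology dimensions. By \cite{Vossieck} it is equivalent to require this of perfect complexes; see also \cite[\S 1]{BK}. In contrast to \cite{ALPP}, we count the algebras that are piecewise hereditary of Dynkin type as derived-discrete. We write $\Hom^j(X,Y)=\Hom(X,\Sigma^jY)$ and $\Hom^*=\bigoplus_j\Hom^j$. Two objects or subcategories are \emph{orthogonal} if $\Hom^*$ vanishes between them in both directions.
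\end{convention}

\section{Sparse triangulated categories}\label{sec:sparse}

\subsection{The Ziegler spectrum}

Let $\T$ be a $\kk$-linear compactly generated triangulated category, with subcategory of compact objects $\Tc$. We write $\Coh(\T)$ for the category of coherent functors, $\KG(\T)$ for its Krull-Gabriel dimension, and $\Zg(\T)$ for the space of indecomposable pure-injective objects. The definitions can be found in \cite[\S\S 1--2]{ALPP}. We shall use the following facts.

\begin{enumerate}[label=(Z\arabic*)]
\item The coherent functors are the cokernels of the maps $\Hom(f,-)$ with $f$ a morphism in $\Tc$. They are closed under kernels, images and cokernels. The sets $(F)=\{N\mid F(N)\neq0\}$ form a basis of compact open subsets of $\Zg(\T)$ \cite{KraStab}.
\item An object $N$ is pure-injective if and only if it is injective over pure monomorphisms, if and only if each summation map $N^{(I)}\to N$ extends to $N^I$. The points of $\Zg(\T)$ have local endomorphism rings \cite[\S 1.4]{KraTel}.
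\item Endofinite objects are pure-injective \cite[Thm.~1.2]{KraDec}, and the indecomposable ones are closed points of $\Zg(\T)$; see \cite[Thm.~5.1.12]{PreNBK} and \cite[\S 1]{ALPP}.
\item If $\KG(\T)$ is defined, then the Cantor-Bendixson rank of $\Zg(\T)$ is defined and equal to it; see \cite{Ziegler} and \cite[\S 2]{ALPP}.
\end{enumerate}

We call $N$ \emph{locally finite} if $\Hom(C,N)$ is finite-dimensional for all $C\in\Tc$. Such objects are endofinite.

\subsection{Sparseness}

\begin{definition}
The \emph{trace} of a point $N\in\Zg(\T)$ on a set $\Phi$ of coherent functors is $\{F\in\Phi\mid F(N)\neq0\}$. The category $\T$ is \emph{sparse} if, for each countable $\Phi$, the points of $\Zg(\T)$ have only countably many different traces on $\Phi$.
\end{definition}

\begin{proposition}\label{prop:galois}
Let $\T$ be $\KP$ or $\DM$. If the Cantor-Bendixson rank of $\Zg(\T)$ is defined, then $\T$ is sparse.
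\end{proposition}

\begin{proof}
The compact objects of $\DM$ lie in $\Db(\md{\Lambda})$. For $\T=\KP$, the functor $\Hom_\Lambda(-,\Lambda)$ gives a duality between $\Tc$ and $\Db(\md{\Lambda^{\mathrm{op}}})$ \cite[Thm.~3.2]{Jorgensen}. So in both cases a morphism in $\Tc$ is specified, up to isomorphism, by a chain map between bounded complexes of finite-dimensional modules. Once a basis of $\Lambda$ is fixed, this amounts to finitely many integers and a finite tuple of scalars.

Let $\Phi$ be countable. Choose a countable subfield $\kk_0\subseteq\kk$ containing the structure constants of $\Lambda$ and the scalars needed to present the functors in $\Phi$. The group $\Gamma=\Aut(\kk/\kk_0)$ acts on $\Lambda$ by ring automorphisms fixing the basis. Twisting by these gives triangle autoequivalences of $\T$, which need not be $\kk$-linear, and so an action of $\Gamma$ on $\Zg(\T)$ by homeomorphisms. On morphisms of $\Tc$ the action is through the tuples of scalars. Hence $\Gamma$ stabilises $(F)$ for all $F\in\Phi$, and the trace on $\Phi$ is constant on $\Gamma$-orbits.

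Since $\kk$ is algebraically closed, two elements of $\kk^n$ that satisfy the same polynomial equations over $\kk_0$ are conjugate under $\Gamma$. The ring $\kk_0[x_1,\dots,x_n]$ has countably many ideals, so $\Gamma$ has countably many orbits on the basic open sets. By hypothesis every point is the unique point of maximal rank in some basic open set. Thus $\Gamma$ has countably many orbits on $\Zg(\T)$.
\end{proof}

\begin{lemma}\label{lem:sub}
If $\T$ is sparse, then so is each localising subcategory $\mathsf S$ generated by objects of $\Tc$.
\end{lemma}

\begin{proof}
The inclusion of $\mathsf S$ preserves compact objects, so its right adjoint $r$ preserves coproducts and pure monomorphisms. Hence $r$ has a right adjoint $j$, which is fully faithful and preserves pure-injectivity. For $N\in\Zg(\mathsf S)$ we therefore have $jN\in\Zg(\T)$. Moreover $\Hom(C,jN)\cong\Hom(C,rjN)\cong\Hom(C,N)$, naturally in $C\in\mathsf S^{\mathrm c}$. So $N$ and $jN$ have the same trace on functors presented by morphisms of $\mathsf S^{\mathrm c}$.
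\end{proof}

\subsection{Proper categories}

By a \emph{proper category} we mean the category $\cC=\per A$ of perfect modules over a dg algebra $A$ with $\dim H^*A<\infty$; see \cite{Keller} for background. It is Krull-Schmidt, and $\Hom^*(X,Y)$ is finite-dimensional for all $X,Y\in\cC$. We put $\widehat\cC=\sD(A)$ and call $\cC$ \emph{sparse} if $\widehat\cC$ is. We call $\cC\ne0$ \emph{connected} if it is not a product of two nonzero triangulated categories. Equivalences of proper categories are understood to come from derived Morita equivalences.

A thick subcategory $\cB\subseteq\cC$ generated by finitely many objects is again proper, and $\widehat\cB$ is the localising subcategory that it generates. All our thick subcategories will be of this kind. By Lemma~\ref{lem:sub} they are sparse when $\cC$ is, and we use this without further comment.

\begin{lemma}\label{lem:cantor}
Let $\cC=\per A$ be proper, and let $N_\beta$, for $\beta\in\{0,1\}^\bN$, be pairwise non-isomorphic, indecomposable, locally finite objects of $\widehat\cC$. Suppose that for each $r$ there is an $n$ with the following property: if $\beta$ and $\gamma$ agree in the first $n$ places, then there are morphisms $N_\beta\leftarrow Y\to N_\gamma$ inducing isomorphisms on $H^j$ for $|j|\le r$. Then $\cC$ is not sparse.
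\end{lemma}

\begin{proof}
Given $C\in\cC$, the functor $\Hom(C,-)$ inverts such morphisms once $r$ is large enough. The same is then true of any coherent functor $F$. So the set $U_F=\{\beta\mid F(N_\beta)\neq0\}$ is defined by a condition on finitely many places of $\beta$. There are only countably many sets of this kind, so some countable set $\Phi$ of functors realises all the $U_F$. By (Z3) the $N_\beta$ are distinct closed points. Hence they have distinct traces on $\Phi$.
\end{proof}

\section{Categories of Dynkin and Euclidean type}\label{sec:quivers}

\subsection{Graded quivers}

Let $Q$ be a finite connected quiver whose arrows have integer degrees, and view $\kk Q$ as a dg algebra with zero differential. An arrow $\alpha\colon i\to j$ acts on a graded representation $X$ by a map $X_\alpha\colon X_i\to X_j$. Graded representations form a hereditary category. Consequently every object of $\sD(\kk Q)$ is isomorphic to its cohomology, and for graded representations $X$, $Y$ there is a natural exact sequence
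\begin{equation}\label{eq:uct}
0\to\Ext^1_\gr(\Sigma X,Y)\to\Hom_{\sD(\kk Q)}(X,Y)\to\Hom_\gr(X,Y)\to0;
\end{equation}
see \cite[\S 3]{KYZ} and \cite[Thm.~5.1]{KY}. The morphisms in the left-hand term are called \emph{ghosts}.

Let $\cD(Q)\subseteq\sD(\kk Q)$ be the thick subcategory generated by the simple representations at the vertices. It is a proper category whose objects are the finite-dimensional nilpotent graded representations. If $Q$ has no oriented cycle, then $\cD(Q)=\per\kk Q$.

We may shift the grading independently at each vertex. So the degrees are irrelevant if $Q$ is a tree. If the underlying graph is a cycle, possibly a loop, then only the number
\[
\delta(Q)=\sum_{\alpha\text{ clockwise}}|\alpha|\;-\sum_{\alpha\text{ anticlockwise}}|\alpha|
\]
matters, and when $\delta(Q)=0$ we put all arrows in degree $0$.

\begin{definition}
Let $\cC\simeq\cD(Q)$. We say that $\cC$ is \emph{of Dynkin type} if $Q$ is a Dynkin quiver. It is \emph{of Euclidean type} if the underlying graph of $Q$ is an extended Dynkin diagram or a loop, and $Q$ is not an oriented cycle with $\delta(Q)=0$. It is a \emph{tube} if $Q$ is an oriented cycle, with any value of $\delta(Q)$.
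\end{definition}

The indecomposable objects of a tube are uniserial representations, and there is one for each choice of simple socle and length.

An object $E$ is \emph{exceptional} if $\End^*(E)=\kk$. Two exceptional objects form an \emph{exceptional pair} $(E,E')$ if $\Hom^*(E',E)=0$. If $\dim\Hom^*(E,E')=m>0$, then $\thick(E,E')\simeq\cD(Q)$ for a graded Kronecker quiver with $m$ arrows.

We call $Z$ \emph{spherelike} if $\End^*(Z)=\kk[\epsilon]/(\epsilon^2)$ with $|\epsilon|\le0$. (This is the non-positive case of the notion in \cite{HKP}.) For degree reasons this algebra carries no higher products. Hence $\thick(Z)\simeq\cD(Q)$, where $Q$ is a loop of degree $1-|\epsilon|\geq1$ and $Z$ corresponds to a simple representation; cf.\ \cite{KYZ}. In particular $\thick(Z)$ is a tube of Euclidean type.

\subsection{Regular objects}\label{sec:regular}

A category $\cB$ of Euclidean type has one of the following two forms. In each case we single out pairwise orthogonal thick subcategories, the \emph{tubes of $\cB$}.

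\begin{enumerate}[label=(E\arabic*)]
\item $\cB\simeq\Db(\md{\kk Q})$ for an ungraded acyclic Euclidean quiver. Equivalently, $\cB\simeq\Db(\coh\bX)$ for a domestic weighted projective line $\bX$ \cite{GL1}. The tubes of $\cB$ are generated by the torsion sheaves at the individual points of $\bX$.
\item $\cB\simeq\cD(Q)$ for a cycle $Q$ with $\delta(Q)\neq0$. Let $\cR_+$ consist of the objects on which all anticlockwise arrows act invertibly, and define $\cR_-$ symmetrically. Contracting the invertible arrows and using \eqref{eq:uct} shows that each of $\cR_\pm$ is a tube or zero. The nonzero ones are the tubes of $\cB$.
\end{enumerate}

In case (E2), let $I_i$ be the graded injective representation at $i$, so that $\RHom(X,I_i)$ is the dual of $X_i$. An arrow $\alpha\colon i\to j$ induces a homogeneous surjection $I_j\to I_i$, whose kernel we denote by $S^\alpha$. Then
\begin{equation}\label{eq:Salpha}
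\RHom(X,S^\alpha)\text{ is, up to shift, dual to the cone of }X_\alpha.
\end{equation}
The simple objects of $\cR_+$ are the shifts of the $S^\alpha$ with $\alpha$ clockwise, and similarly for $\cR_-$. So \eqref{eq:Salpha} shows that $\cR_+$ and $\cR_-$ are orthogonal.

An object of $\cB$ is \emph{regular} if it is a direct sum of objects in tubes of $\cB$. It is \emph{quasi-simple} if it is a simple object, placed in any degree, of one of these tubes. For an object $E$ we write $E^\perp=\{X\mid\Hom^*(E,X)=0\}$.

\begin{lemma}\label{lem:insert}
Let $\cB$ be of Euclidean type and let $S\in\cB$ be quasi-simple. There are a proper category $\cB'$, an exceptional object $E\in\cB'$ and an equivalence $E^\perp\simeq\cB$ under which $\RHom(-,E)$ restricts to $\RHom(-,S)$. Moreover $\cB'$ is of the form \textup{(E2)}, or $\cB'=\Db(\coh\bX')$ for a weighted projective line $\bX'$.
\end{lemma}

\begin{proof}
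We are free to shift $S$. In case (E1) let $S$ be a simple sheaf at $x$. Let $\bX'$ arise from $\bX$ by raising the weight of $x$ by one, and let $E$ be a simple sheaf on $\bX'$ at $x$. Then $E^\perp\simeq\Db(\coh\bX)$ by \cite[\S 9]{GL2}. In the almost split sequence $0\to\tau E\to Y\to E\to0$, the middle term lies in $E^\perp$ and corresponds to a simple sheaf at $x$. Serre duality gives $\Hom^*(E^\perp,\tau E)=0$, so $\RHom(-,E)$ and $\RHom(-,Y)$ agree on $E^\perp$. A line bundle twist on $\bX$ takes $Y$ to $S$.

In case (E2) let $S=S^\alpha$. Form $Q'$ by replacing $\alpha$ with a path $i\xrightarrow{\alpha'}e\xrightarrow{\alpha''}j$ of the same total degree, and let $E\in\cD(Q')$ be the simple representation at $e$. Its projective resolution shows that $E^\perp$ consists of the objects on which $\alpha''$ is invertible, so $E^\perp\simeq\cD(Q)$. On $E^\perp$ the cones of $X_{\alpha'}$ and $X_{\alpha''}X_{\alpha'}$ agree. Since $E=S^{\alpha'}$, the claim follows from \eqref{eq:Salpha}.
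\end{proof}

\section{Obstructions to sparseness}\label{sec:obstructions}

In this section $\cC$ is a proper category.

\subsection{Kronecker quivers and weighted projective lines}

The first two obstructions are versions for sparseness of the results of Baer and Geigle quoted in the introduction. The second uses the irrational slopes of Reiten and Ringel \cite{RR}.

\begin{lemma}\label{lem:kronecker}
If $\cC$ is sparse, then $\dim\Hom^*(E,E')\le2$ for every exceptional pair $(E,E')$ in $\cC$.
\end{lemma}

\begin{proof}
We must show that $\sD(\kk Q)$ is not sparse when $Q$ consists of arrows $a_1,\dots,a_m\colon1\to2$ with $m\ge3$. We may assume $|a_1|=0$. Let $R=\kk\langle x,y\rangle$ with $|x|=|a_2|$ and $|y|=|a_3|$. A graded right $R$-module $N$ gives an object $\widetilde N\in\sD(\kk Q)$, with $N$ at both vertices and the arrows acting by $1,x,y,0,\dots,0$. This functor preserves products, coproducts and indecomposability.

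For an infinite set $I=\{n_1<n_2<\cdots\}$ of positive integers, consider the infinite word $\omega_I=yx^{n_1}yx^{n_2}y\cdots$. Let $U_I$ have basis $v_0,v_1,\dots$ with $|v_0|=0$, where the $n$th letter of $\omega_I$ sends $v_{n-1}$ to $v_n$ and the other letter kills $v_{n-1}$. The tails of $\omega_I$ are pairwise distinct, so each nonzero submodule of $U_I$ contains almost all $v_n$. Thus $U_I$ is uniform, and its graded injective hull $N_I$ over $R/\operatorname{ann}U_I$ is indecomposable. By the summation criterion in (Z2), $\widetilde N_I$ is a point of the Ziegler spectrum.

For each finite word $w$ we define a coherent subfunctor $F_w$ of $X\mapsto H^{|w|}(X_1)$. For the empty word it is $H^0(X_1)$, and
\[
F_{wx}=a_1^{-1}(a_2F_w),\qquad F_{wy}=a_1^{-1}(a_3F_w).
\]
Then $F_w(\widetilde N)=N^0w$. So $F_w(\widetilde N_I)$ is nonzero if $w$ is an initial segment of $\omega_I$, and zero if $w$ is not a subword of $\omega_I$. If $\widetilde N_I$ and $\widetilde N_{I'}$ have the same trace on the $F_w$, then $\omega_I$ and $\omega_{I'}$ have the same finite subwords, and $I=I'$.
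\end{proof}

\begin{lemma}\label{lem:tubular}
Let $\bX$ be a weighted projective line. If $\Db(\coh\bX)$ is sparse, then $\bX$ is domestic.
\end{lemma}

\begin{proof}
A non-domestic weight type can be lowered to one of $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$, and lowering weights gives a thick subcategory \cite[\S 9]{GL2}. So it is enough to rule out these tubular types. We use the following facts from \cite{GL1,LM}. If $X$ and $Y$ are indecomposable sheaves with slopes $\mu X<\mu Y$, then $\Hom(Y,X)=0=\Ext^1(X,Y)$. The two tubular mutations generate a countable group of autoequivalences, which acts on slopes as $\mathrm{PSL}_2(\bZ)$.

Let $G$ be a tilting sheaf. Let $\cE$ be the countable set of sheaves that are, up to shift, images of indecomposable summands of $G$ under this group. High powers of a parabolic element move any finite set of slopes close to its fixed point. Hence, for any nonempty open interval, the members of $\cE$ with slope in that interval generate $\Db(\coh\bX)$.

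For irrational $r$, consider the closed set of points $N$ such that, for all $X\in\cE$,
\[
\Hom^j(X,N)=0\quad\text{unless}\quad(j=0\text{ and }\mu X<r)\ \text{ or }\ (j=1\text{ and }\mu X>r).
\]
Any finitely many of these conditions hold for an indecomposable sheaf with slope close to $r$. All indecomposable sheaves lie in the compact open set defined by $\Hom(G\oplus\Sigma^{-1}G,-)$. Therefore some point $N_r$ satisfies all the conditions.

Suppose that $r<r'$ and that $N_r$ and $N_{r'}$ have the same trace on the functors $\Hom^j(X,-)$ with $X\in\cE$. Then $\Hom^*(X,N_r)=0$ whenever $r<\mu X<r'$. This forces $N_r=0$, which is absurd.
\end{proof}

\subsection{Towers}

\begin{proposition}\label{prop:towers}
Let $P=P_1\oplus\dots\oplus P_t\in\cC$, where the $P_i$ are indecomposable and pairwise non-isomorphic, and suppose $\Hom^j(P,P)=0$ for $j>0$. Then $\cC$ is not sparse in either of the following cases:
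\begin{enumerate}[label=\textup{(\alph*)}]
\item $t=1$ and $\dim\End^*(P_1)\ge3$;
\item $t=2$, both $P_i$ are spherelike, and $\Hom^*(P_1,P_2)\neq0\neq\Hom^*(P_2,P_1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume $\cC=\per A$ and $P=A$. Let $H=\End^*(P)$ and let $J=\rad H^0\oplus H^{<0}$, a nilpotent ideal. Regard $S=H/J$ as an object in the heart of the standard t-structure on $\sD(A)$. A nonzero object with cohomology bounded above has a nonzero map to a shift of $S$. So $\Hom^*(-,S)$ detects isomorphisms between such objects.

A \emph{tower} starts with $Y_0=Q_0=P_1$, $m_0=0$, $p_0=\mathrm{id}$ and $c_0=0$, and continues with finitely or infinitely many triangles
\[
\Sigma^{m_n-1}Q_n\xrightarrow{\ c_n\ }Y_{n-1}\longrightarrow Y_n\xrightarrow{\ p_n\ }\Sigma^{m_n}Q_n,\qquad Q_n\in\{P_1,\dots,P_t\}.
\]
For $n\geq1$ we require $c_n$ to be \emph{admissible}, meaning that $c_n\ne0$, $m_n>m_{n-1}$ and $p_{n-1}c_n\in J$. We suppress shifts when composing homogeneous morphisms.

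\Step{1} \emph{Invariants of an infinite tower.}
Let $N$ be the homotopy colimit of the $Y_n$. The cone of $Y_n\to N$, and that of $Y_n\to Y_{n+1}$, has cohomology in degrees at most $-m_{n+1}$. In particular $N$ is locally finite. Admissibility gives $\Hom^*(c_n,S)=0$ by induction. So $\Hom^*(N,S)$ is one-dimensional in the degrees $m_0,m_1,\dots$ and zero elsewhere, and restriction identifies $\Hom^*(Y_n,S)$ with its part in degrees at most $m_n$. Thus $N$ determines the $m_n$.

Let $N'$ come from a second tower with the same $m_n$, and let $\phi\colon N\to N'$. There are no nonzero maps from $Y_n$ to an object with cohomology in degrees below $-m_n$. So, for any given $n$, we can lift $\phi$ to $\phi_n\colon Y_n\to Y_n'$, then lift $\phi_n$ to $\phi_{n-1}$, and so on. Completing to morphisms of triangles gives $u_i\colon Q_i\to Q_i'$ with
\begin{equation}\label{eq:lift}
\phi_{i-1}c_i=c_i'u_i\qquad\text{and}\qquad p_i'\phi_i=u_ip_i.
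\end{equation}
If $\phi$ is invertible, then so are the $\phi_i$, as one sees by applying $\Hom^*(-,S)$, and hence so are the $u_i$. Therefore $N$ determines each $Q_n$, and it determines $p_{n-1}c_n$ up to automorphisms of $Q_{n-1}$ and $Q_n$.

\Step{2} \emph{$N$ is indecomposable.}
An endomorphism $\phi$ of $N$ acts on $\Hom^{m_n}(N,S)$ by a scalar $\lambda_n$, and $u_n-\lambda_n$ is nilpotent. Suppose $\lambda_0=\dots=\lambda_{n-1}=\lambda$. Then $\phi_{n-1}-\mu$ is invertible for all $\mu\neq\lambda$, so $\phi_{n-1}-\lambda$ is nilpotent. Since $c_n\neq0$, the first equation in \eqref{eq:lift} gives $\lambda_n=\lambda$. So all $\lambda_n$ are equal, and one of $\phi$ and $1-\phi$ is invertible.

\Step{3} \emph{Branching.}
Consider a finite tower ending in $Y_n$. If $0\neq y\in J\cap\Hom^*(P_j,Q_n)$ is homogeneous and $c_ny=0$, then $y=p_nc$ for some $c$, and $c$ is an admissible choice for $c_{n+1}$. Any nonzero $cz$, with $z\in J\cap\Hom^*(P_l,P_j)$ homogeneous, is admissible too. Call the tower \emph{free} if $c_nJ=0$. As $J$ is nilpotent, we have shown that a tower for which such a $y$ exists can be extended by one step to a free tower.

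We claim that a free tower ending in $Y_n$ has two extensions to free towers ending in $Y_{n+2}$, which are distinguished by the invariants of Step~1.

In case (a), let $-a$ be the lowest degree in which $H$ is nonzero. Choose $0\neq y_0\in J$ of degree $-a$ with $Jy_0=0=y_0J$. Since $\dim J\geq2$, there is a homogeneous $y_1\in J\setminus\kk y_0$. For $i=0$ or $1$, choose $c_{n+1}$ with $p_nc_{n+1}=y_i$. The two choices are distinguished, because $uy_0v\in\kk y_0$ for all $u,v\in H^0$. The class $c_{n+1}y_0\in H^*Y_n$ has degree at most $-m_n-a$. In such degrees $H^*Y_{n-1}$ vanishes (read $Y_{-1}=0$), so $p_n$ is injective on cohomology there. From $p_nc_{n+1}y_0=y_iy_0=0$ we get $c_{n+1}y_0=0$. One more step now gives a free tower.

In case (b), the space $J\cap\Hom^*(P_j,Q_n)$ is nonzero for both $j=1$ and $j=2$. So for either $j$ there is an admissible $c_{n+1}$ with $Q_{n+1}=P_j$. Let $\epsilon_j$ span the radical of $\End^*(P_j)$. Replacing $c_{n+1}$ by $c_{n+1}\epsilon_j$ if this is nonzero, we may assume $c_{n+1}\epsilon_j=0$. Again one more step gives a free tower. This proves the claim.

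The tower consisting of $Y_0$ alone is free. Iterating the claim gives an infinite tower for each $\beta\in\{0,1\}^\bN$, in which $Y_{2n}$ depends only on the first $n$ places of $\beta$. By Steps~1 and~2, Lemma~\ref{lem:cantor} applies to the colimits.
\end{proof}

\subsection{Zigzags}

Let $\cA,\cB\subseteq\cC$ be thick subcategories with $\Hom(\cB,\cA)=0$, and fix an indecomposable $V\in\cA$. A \emph{link} is a diagram
\[
V\xrightarrow{\ a\ }X\xleftarrow{\ b\ }\Sigma^sV
\]
in which $X\in\cB$ is indecomposable and $\Hom^{s}(V,V)=0=\Hom^{-s}(V,V)$. We call $X$ its \emph{target} and $s\neq0$ its \emph{step}. Morphisms $f\colon U\to X$ and $g\colon U\to X'$ are \emph{independent} if $f$ is not in the linear span of $\Hom(X',X)\circ g\circ\End(U)$, and the same holds with $f$ and $g$ interchanged. A link $(a',b')$ \emph{can follow} a link $(a,b)$ of step $s$ if $b$ and $\Sigma^sa'$ are independent.

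\begin{lemma}\label{lem:zigzag}
Let $\cL_0$ and $\cL_1$ be sets of two links each, possibly with $\cL_0=\cL_1$. Suppose that:
\begin{enumerate}
\item all the steps have the same sign;
\item the targets of distinct links are not shifts of one another;
\item every link in $\cL_{1-i}$ can follow every link in $\cL_i$, for $i=0,1$.
\end{enumerate}
Then $\cC$ is not sparse.
\end{lemma}

\begin{proof}
A sequence $\beta\in\{0,1\}^\bN$ selects links alternately from $\cL_0$ and $\cL_1$. Shifting them so that they fit together, we obtain a diagram
\[
V_0\xrightarrow{a_0}X_0\xleftarrow{b_0}V_1\xrightarrow{a_1}X_1\xleftarrow{b_1}V_2\xrightarrow{a_2}\cdots
\]
with $V_n=\Sigma^{s_n}V$, where $s_0=0$ and $(s_n)$ is strictly monotone. The $V_n$ are pairwise non-isomorphic, and by (2) so are the $X_n$. Define $N_\beta$ by the triangle
\[
\textstyle\bigoplus_nV_n\xrightarrow{\ g\ }\bigoplus_nX_n\longrightarrow N_\beta\longrightarrow\Sigma\bigoplus_nV_n,
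\]
where $g$ has components $a_n$ and $b_n$. Since $|s_n|\geq n$, the object $N_\beta$ is locally finite, and the cones of the maps $\bigoplus_{i\le n}V_i\to\bigoplus_{i\le n}X_i$ provide the objects $Y$ required in Lemma~\ref{lem:cantor}.

Because $\Hom(\cB,\cA)=0$, each morphism $N_\beta\to N_\gamma$ extends uniquely to a morphism of triangles. So $N_\beta$ determines $\bigoplus X_n$, hence the $X_n$, and hence $\beta$.

It remains to prove that $N_\beta$ is indecomposable. An idempotent $e\in\End(N_\beta)$ induces idempotents $\phi$ on $\bigoplus V_n$ and $\psi$ on $\bigoplus X_n$ with $\psi g=g\phi$. Let $\lambda_n,\mu_n\in\{0,1\}$ be the residues of the diagonal entries $\phi_{nn}$ and $\psi_{nn}$ modulo the radical. There are no nonzero maps between $V_n$ and $V_{n+1}$. So, with $b_{-1}=0$, the equation $\psi g=g\phi$ gives
\[
\psi_{nn}a_n-a_n\phi_{nn}=-\psi_{n,n-1}b_{n-1},\qquad
\psi_{nn}b_n-b_n\phi_{n+1,n+1}=-\psi_{n,n+1}a_{n+1}.
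\]
Consider the operator $x\mapsto\psi_{nn}x-x\phi_{nn}$ on the quotient of $\Hom(V_n,X_n)$ by the span of $\Hom(X_{n-1},X_n)\,b_{n-1}\End(V_n)$. Its only eigenvalue is $\mu_n-\lambda_n$. It kills the class of $a_n$, which is nonzero by (3). Thus $\mu_n=\lambda_n$. In the same way the second equation gives $\mu_n=\lambda_{n+1}$.

Replacing $e$ by $1-e$ if necessary, we may now assume that all entries of $\phi$ and $\psi$ are radical. An object $C\in\cC$ has nonzero maps to only finitely many $V_n$ and $X_n$. So the idempotents $\Hom(C,\phi)$ and $\Hom(C,\psi)$ are nilpotent, and hence zero. It follows that $\phi=0$ and $\psi=0$, and therefore $e=0$.
\end{proof}

\begin{corollary}\label{cor:spherelike}
Let $Z_1,Z_2\in\cC$ be spherelike, with $\Hom^*(Z_2,Z_1)=0$ and $\Hom^*(Z_1,Z_2)\neq0$. Then $\cC$ is not sparse.
\end{corollary}

\begin{proof}
Put $\cA=\thick(Z_1)$ and $\cB=\thick(Z_2)$. These are the categories of loops $t$ of degrees $\delta_1,\delta_2\ge1$. Let $V_l\in\cA$ and $X_m\in\cB$ correspond to $\kk[t]/(t^l)$ and $\kk[t]/(t^m)$.

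Suppose that $\Hom^*(C,Z_2)\neq0$ has lowest degree $p$ and highest degree $q$. We claim that $\Hom^*(C,X_m)$ has lowest degree $p$ and highest degree $q+(m-1)\delta_2$. Indeed, $X_m$ is filtered by the objects $\Sigma^{-i\delta_2}Z_2$ with $0\le i<m$, and the $i$th factor contributes in degrees from $p+i\delta_2$ to $q+i\delta_2$. The two extreme contributions can cancel only against an adjacent factor, and only if $\delta_2=1$. In that case the connecting map is given by $\epsilon$, which acts nilpotently on $\Hom^p(C,Z_2)$ and $\Hom^q(C,Z_2)$. It is therefore neither injective nor surjective, and the claim follows. The same argument applies in the first variable.

Hence the lowest degree $p_l$ of $\Hom^*(V_l,X_m)$ does not depend on $m$, and the highest degree is $p_l+D_m$ with $D_m\geq(l-1)\delta_1+(m-1)\delta_2$. The filtrations also give
\[
\Hom^j(V_l,V_l)=0\ \text{ for }|j|\ge l\delta_1,\qquad
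\Hom^j(X_m,X_{m'})=0\ \text{ for }|j|\ge\max(m,m')\,\delta_2.
\]
Fix $l$ and $m$ with $(l-1)\delta_1\ge2\delta_2$ and $(m-1)\delta_2\ge\delta_1$. Then $D_m$ and $D_{m+1}$ are at least $\max(l\delta_1,(m+1)\delta_2)$. Nonzero maps of extreme degrees give two links
\[
V_l\longrightarrow\Sigma^{p_l}X_i\longleftarrow\Sigma^{-D_i}V_l\qquad(i=m,m+1).
\]
Each can follow either, because there are no nonzero maps between the relevant shifts of the targets. Now apply Lemma~\ref{lem:zigzag} with $\cL_0=\cL_1$.
\end{proof}

\section{Sparse one-point extensions}\label{sec:extensions}

\subsection{The extending object}

\begin{setup}\label{set:ext}
Let $\cC$ be a proper category generated by a thick subcategory $\cB$ and an exceptional object $E$ with $\Hom^*(E,\cB)=0$. In $\widehat\cC$ there is a triangle
\[
V\longrightarrow M\longrightarrow E\longrightarrow\Sigma V\qquad\text{with }M\in\widehat\cB\text{ and }\Hom^*(\widehat\cB,V)=0.
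\]
For $X\in\widehat\cB$ we have natural isomorphisms
\begin{equation}\label{eq:ext}
\Hom^*(X,M)\cong\Hom^*(X,E)\qquad\text{and}\qquad\Hom^*(M,X)\cong\Hom^*(V,X).
\end{equation}
Also $\Hom^*(E,\Sigma V)=\kk$, and $\Hom^*(\Sigma V,W)\cong\Hom^*(E,W)$ for each coproduct $W$ of shifts of $V$. In particular, if $M\in\cB$ then $V$ is an exceptional object of $\cC$.

Let $G$ generate $\cB$. The dg endomorphism algebra of $G\oplus E$ is quasi-isomorphic to a triangular matrix algebra with entries $\RHom(G,G)$, $\RHom(G,M)$ and $\kk$. So $\cB$ and $M$ determine $\cC$ up to equivalence; compare \cite{BL} for ordinary algebras. We write $\cC=\cB[M]$.
\end{setup}

\begin{lemma}\label{lem:bounded}
Suppose that $\cB[M]$ is sparse and that $X\in\widehat\cB$ is indecomposable and locally finite. Then $\Hom^j(M,X)=0$ for almost all $j$.
\end{lemma}

\begin{proof}
Let $I$ be any set of integers $j$ with $\Hom^j(M,X)\neq0$. By \eqref{eq:ext} there is a map $g\colon\bigoplus_{j\in I}\Sigma^{-j}V\to X$ with all components nonzero. Its cone $N_I$ is locally finite. An idempotent of $N_I$ induces idempotents $\phi$ on the source of $g$ and $\psi$ on $X$, with $g\phi=\psi g$. Passing to the complementary idempotent if necessary, we have $\psi=0$. Since $\phi$ is diagonal with scalar entries, $\phi=0$ as well. So $N_I$ is a point of the Ziegler spectrum. We have $\Hom^j(E,N_I)\neq0$ exactly when $j\in I$. By sparseness there are only countably many choices of $I$.
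\end{proof}

\begin{lemma}\label{lem:regular}
If $\cB$ is of Euclidean type and $\cB[M]$ is sparse, then $M$ is a regular object of $\cB$.
\end{lemma}

\begin{proof}
By \eqref{eq:ext}, $\Hom^*(X,M)$ is finite-dimensional for all $X\in\cB$. If $\cB=\cD(Q)$ and $Q$ has no oriented cycle, taking $X=\kk Q$ shows that $M\in\cB$.

\Case{1} $\cB=\Db(\coh\bX)$. If a shifted vector bundle were a summand of $M$, then a sufficiently negative line bundle $L$ would satisfy $\dim\Hom^*(L,M)\ge3$. The exceptional pair $(L,E)$ would then contradict Lemma~\ref{lem:kronecker}.

\Case{2} \emph{$Q$ is an oriented cycle and $\delta=\delta(Q)\neq0$.} We need only show that $M$ is finite-dimensional. It is a locally nilpotent graded representation with finite-dimensional socle, so its graded dual is finitely generated. Hence $M$ is the direct sum of a finite-dimensional representation and finitely many shifts of injectives $I_i$. Each $I_i$ is indecomposable and locally finite, and the powers of the cycle give nonzero elements of $\Hom^{n\delta}(I_i,I_i)$ for infinitely many $n$. By Lemma~\ref{lem:bounded} no $I_i$ occurs.

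\Case{3} \emph{$Q$ is a non-oriented cycle and $\delta\neq0$.} Graded representations of $Q$ are representations of the covering quiver with vertex set $Q_0\times\bZ$, which is a disjoint union of $|\delta|$ infinite lines. An indecomposable summand $M'$ of $M$ is the thin representation on a finite interval in one of these lines. Let $L$ be the thin representation on that whole line. It is indecomposable and locally finite, and $\Sigma^\delta L\cong L$. So Lemma~\ref{lem:bounded} gives $\Hom^*(M',L)=0$.

Two arrows join the interval to its complement; suppose that $o$ of them point out of the interval. The Euler form of the line gives
\[
\dim\Hom_\gr(M',L)-\dim\Ext^1_\gr(M',L)=1-o.
\]
By \eqref{eq:uct} we must have $o=1$. So the two arrows are both clockwise or both anticlockwise, and $M'$ lies in $\cR_+$ or $\cR_-$.
\end{proof}

\begin{lemma}\label{lem:simple}
Suppose that $\cB[M]$ is sparse, and that $0\neq M\in\cB$ is a direct sum of objects from pairwise orthogonal thick subcategories of $\cB$, each of which is a tube. Then $M$ is a simple object of one of these tubes.
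\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:zigzag} with $\cA=\thick(V)$. By \eqref{eq:ext}, and because $V$ is exceptional, a link amounts to a diagram $M\to X\leftarrow\Sigma^sM$ with $s\neq0$. Two maps are independent when neither factors through the other.

We first construct some links. Let $M'\neq0$ be the component of $M$ in one of the tubes $\cD(Q)$. Choose a simple quotient $M'\to S$; if $\delta(Q)=0$, choose it in the highest degree in which $M'$ is nonzero. Let $S'\subseteq M'$ be any simple subrepresentation. Let $X$ be a uniserial representation with socle $S$ whose top $S''$ lies at the vertex following that of $S'$. Then $\Ext^1_\gr(\Sigma^{s+1}S',S'')\neq0$ for exactly one integer $s$. By heredity, the map
\[
\Ext^1_\gr(\Sigma^{s+1}M',X)\longrightarrow\Ext^1_\gr(\Sigma^{s+1}S',S'')
\]
is surjective. So there is a ghost $b\colon\Sigma^sM'\to X$ whose restriction to $\Sigma^sS'$ is nonzero. Let $a$ be the composite $M'\to S\to X$, and extend $a$ and $b$ by zero to the other components of $M$.

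There are infinitely many choices of $X$, of different lengths, and passing from one to the next changes $s$ by a constant $\pm\delta(Q)$. If $\delta(Q)=0$, then $s=p'-p-1<0$, where $p$ and $p'$ are the degrees of $S$ and $S'$. In all cases we obtain two links whose steps are nonzero and of the same sign, and whose targets have different lengths.

Suppose that $M'$ is not simple. Then we can take $S'$ in the kernel of $M'\to S$. Let $(a,b)$ and $(a',b')$ be any of our two links, and let $s$ be the step of the first. The map $\Sigma^sa'$ does not factor through $b$, since it is not a ghost. The map $b$ does not factor through $\Sigma^sa'$, since $a'$ vanishes on $S'$. So Lemma~\ref{lem:zigzag}, with $\cL_0=\cL_1$, gives a contradiction.

Suppose that $M$ has nonzero components in two tubes, and let $\cL_0$ and $\cL_1$ be the corresponding pairs of links. Reading a link backwards and shifting it changes the sign of its step, so we can make all four steps positive. The maps are nonzero and the tubes are orthogonal, so condition (3) of Lemma~\ref{lem:zigzag} holds. This is again a contradiction.
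\end{proof}

\begin{proposition}\label{prop:step}
If $\cB$ is of Euclidean type, $M\neq0$ and $\cB[M]$ is sparse, then $\cB[M]$ is of Euclidean type.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:regular} and~\ref{lem:simple}, $M$ is quasi-simple. So $\cB[M]$ is equivalent to the category $\cB'$ of Lemma~\ref{lem:insert}. If $\cB'=\Db(\coh\bX')$, then $\bX'$ is domestic by Lemma~\ref{lem:tubular}.
\end{proof}

\subsection{Iterated extensions}

\begin{definition}
A \emph{generating sequence} for a proper category $\cC$ is a sequence $(G_0,\dots,G_n)$ of objects generating $\cC$ such that $\Hom^*(G_j,G_i)=0$ for $i<j$, the objects $G_1,\dots,G_n$ are exceptional, and $G_0$ is exceptional or spherelike. A \emph{subsequence} is required to be nonempty, and to contain $G_0$ if $G_0$ is spherelike.
\end{definition}

Suppose that $\cC$ is connected and that $\cB$ is generated by a proper subsequence. Then some $G_j$ outside the subsequence is not orthogonal to $\cB$. Mutate $G_j$ to the right past the later members of the subsequence \cite{Bondal}. This gives an exceptional object $E$ with $\Hom^*(E,\cB)=0$ and $\thick(\cB,E)=\thick(\cB,G_j)$. Thus
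\begin{equation}\label{eq:grow}
\thick(\cB,G_j)=\cB[M]\quad\text{with }M\neq0.
\end{equation}
Indeed, if $M$ were zero, this category would be $\cB\times\thick(E)$, and the indecomposable object $G_j$ could lie in neither factor.

\begin{corollary}\label{cor:grow}
Let $\cC$ be connected and sparse, with a generating sequence. If a subsequence generates a category of Euclidean type, then $\cC$ is of Euclidean type.
\end{corollary}

\begin{proof}
Apply \eqref{eq:grow} and Proposition~\ref{prop:step} repeatedly.
\end{proof}

\begin{proposition}\label{prop:sequence}
A connected sparse proper category with a generating sequence is of Dynkin or Euclidean type.
\end{proposition}

\begin{proof}
If $G_0$ is spherelike, apply Corollary~\ref{cor:grow} to $\thick(G_0)$. Otherwise $\thick(G_0)$ is of type $A_1$, and we enlarge it using \eqref{eq:grow}. By Corollary~\ref{cor:grow} we are done as soon as we reach a category of Euclidean type. So it suffices to prove the following: if $\cB=\Db(\md{\kk Q})$ with $Q$ Dynkin, $M\ne0$ and $\cB[M]$ is sparse, then $\cB[M]$ is of Dynkin or Euclidean type.

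Note that $M\in\cB$ and that $\cB[M]$ is connected. Every indecomposable object of $\cB$ lies on a slice \cite{Happel}. After reorienting $Q$ it can therefore be taken to be projective, or to be injective. In particular it belongs to a generating sequence of $\cB$.

\Case{1} \emph{$M$ is indecomposable.} Take $M$ to be projective. Then $\cB[M]\simeq\per\kk Q'$, where the tree $Q'$ is obtained by attaching a leaf to $Q$. If $Q'$ is not Dynkin, it has a Euclidean full subquiver. Apply Corollary~\ref{cor:grow} to the sequence of indecomposable projective $\kk Q'$-modules.

\Case{2} \emph{$M$ has a summand $M_1\oplus M_2$ with both $M_i$ indecomposable.} Take $M_1$ to be the injective at a vertex $v$. Consider the thin indecomposable representations $X$ supported on connected subquivers containing $v$. They satisfy $\Hom(X,M_1)\neq0$, and their classes span $K_0(\cB)$. The Euler form is non-degenerate and $[M_2]\neq0$, so one of them also satisfies $\Hom^*(X,M_2)\neq0$. For this $X$, we get $\dim\Hom^*(X,E)=2$ from \eqref{eq:ext} and Lemma~\ref{lem:kronecker}. So $\thick(X,E)$ is of Euclidean type. Append $E$ to a generating sequence of $\cB$ that contains $X$, and apply Corollary~\ref{cor:grow}.
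\end{proof}

\section{Krull-Gabriel dimension and Cantor-Bendixson rank}\label{sec:KG}

We shall deduce Theorem~\ref{thm:A} from the following structure theorem.

\begin{theorem}\label{thm:structure}
Let $A$ be a dg algebra with $\dim H^*A<\infty$ and $H^jA=0$ for $j>0$. If $\per A$ is connected and sparse, then it is of Dynkin or Euclidean type.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:sequence} it is enough to find a generating sequence.

\Step{1} \emph{Removing exceptional summands.}
This is a case of silting reduction \cite{AI}. Let $P_1,\dots,P_r$ be the non-isomorphic indecomposable summands of $A$, and suppose that $E=P_r$ is exceptional. For $i<r$, let $P_i'$ be the cone of the evaluation map $\Hom^*(E,P_i)\otimes E\to P_i$. The source of this map is a sum of objects $\Sigma^jE$ with $j\geq0$. The $P_i'$ generate $E^\perp$, and $\Hom^*(P_i',P_l')\cong\Hom^*(P_i,P_l')$. The long exact sequence shows that this space vanishes in positive degrees and that $\End(P_i)\to\End(P_i')$ is surjective. So each $P_i'$ is zero or indecomposable.

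We repeat the procedure inside $E^\perp$ for as long as possible. It ends with generators $Z_1,\dots,Z_t,E_1,\dots,E_n$ of $\per A$ with the following properties. The $E_j$ are exceptional, $\Hom^*(E_j,E_i)=0$ for $i<j$, and $\Hom^*(E_j,Z_i)=0$ for all $i,j$. The $Z_i$ are indecomposable, pairwise non-isomorphic and not exceptional, and there are no nonzero morphisms of positive degree among them.

By Proposition~\ref{prop:towers}(a), each $Z_i$ is spherelike. By Proposition~\ref{prop:towers}(b) and Corollary~\ref{cor:spherelike}, the $Z_i$ are pairwise orthogonal. It remains to prove that $t\le1$.

\Step{2} \emph{There is at most one $Z_i$.}
Join two of the generators by an edge if they are not orthogonal. The resulting graph is connected. If $t\geq2$, choose a shortest path
\[
Z,\ F_1,\ \dots,\ F_m,\ Z'
\]
between two different $Z_i$. Then $m\geq1$, the $F_i$ are exceptional, and non-consecutive terms are orthogonal.

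Suppose $m\geq2$. In a suitable order, $F_1$ and $F_2$ form an exceptional pair $(F,F')$. The cone $F''$ of $\Hom^*(F,F')\otimes F\to F'$ is exceptional. Let $Y$ be orthogonal to one of $F$ and $F'$. Since $\Hom^*(F,F')\neq0$, each of $\Hom^*(Y,F'')$ and $\Hom^*(F'',Y)$ vanishes exactly when the corresponding space vanishes for the other member of the pair. So replacing $F_1,F_2$ by $F''$ gives a shorter path with the same vanishing and non-vanishing properties.

We thus reach an exceptional object $E$ with $\Hom^*(E,Z\oplus Z')=0$, and with $\Hom^*(Z,E)$ and $\Hom^*(Z',E)$ both nonzero. Put $\cB=\thick(Z)\times\thick(Z')$. Then $\thick(\cB,E)=\cB[M\oplus M']$, where $M\neq0$ and $M'\neq0$ are the extending objects for $\thick(Z)$ and $\thick(Z')$. By Lemma~\ref{lem:regular} they lie in these two tubes. This contradicts Lemma~\ref{lem:simple}.
\end{proof}

\begin{corollary}\label{cor:algebras}
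If $\Lambda$ is connected and $\DM$ is sparse, then $\Lambda$ is derived-discrete or piecewise hereditary of Euclidean type.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:structure}, $\per\Lambda\simeq\cD(Q)$ is of Dynkin or Euclidean type. In the Dynkin case and in case (E1), $\Lambda$ is derived equivalent to the ungraded path algebra $\kk Q$.

In case (E2) we claim that, for any finite interval $I$, only finitely many indecomposable perfect complexes $X$ have cohomology concentrated in $I$. For any fixed $G\in\per\Lambda$, the spaces $\Hom^*(G,X)$ of these $X$ are concentrated in one finite interval. View $X$ as a graded representation of $Q$. If $Q$ is not oriented, take $G=\kk Q$. If $Q$ is oriented, take $G$ to be the sum of the simple representations; by \eqref{eq:uct}, $\Hom^*(G,X)$ then detects the degrees of the socle and the top of the uniserial representation $X$. In both cases the degrees occurring in $X$ are bounded. So $X$ is supported on a fixed finite part of the covering quiver. That quiver is a union of lines, since $\delta(Q)\neq0$, and the claim follows. Hence $\Lambda$ is derived-discrete.
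\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Suppose that one of the two invariants of $\T$ is defined. By (Z4) and Proposition~\ref{prop:galois}, $\T$ is sparse. The localising subcategory of $\KP$ generated by $\Lambda$ is equivalent to $\DM$. So in either case $\DM$ is sparse, and Corollary~\ref{cor:algebras} applies. This proves the last row of the table.

For the other rows it is enough, by (Z4), to know the Krull-Gabriel dimension. If $\Lambda$ is piecewise hereditary, it has finite global dimension, and so $\KP\simeq\DM$. For derived-discrete algebras the values for $\DM$ are the Main Theorem of \cite{BK}, and the value $2$ for $\KP$ outside Dynkin type is the first main theorem of \cite{ALPP}.

Finally, let $\Lambda$ be tame hereditary. Since $\Lambda$ is not derived-discrete, the Main Theorem of \cite{BK} gives $\KG(\DM)\geq2$. For a coherent functor $F$, let $F_j$ be the restriction of $F\circ\Sigma^j$ to $\md{\Lambda}$. Each $F_j$ is finitely presented, and almost all are zero. Every perfect complex is a sum of shifted modules, so the exact functor $F\mapsto\bigoplus_jF_j$ kills no nonzero object. It therefore embeds the lattice of subobjects of $F$ in that of $\bigoplus_jF_j$. The latter has m-dimension at most $2$, because $\md{\Lambda}$ has Krull-Gabriel dimension $2$ \cite{Geigle}. Hence $\KG(\DM)=2$.
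\end{proof}

We can now answer the question in the last section of \cite{BK}. Following that paper, we write $\mathsf{Ab}(\cC)$ for the category of finitely presented functors from $\cC$ to abelian groups, and $\hat\Lambda$ for the repetitive algebra.

\begin{corollary}\label{cor:BK}
For every finite-dimensional algebra $\Lambda$ we have
\[
\KG\mathsf{Ab}(\Db(\md{\Lambda}))=\KG\mathsf{Ab}(\underline{\mathsf{mod}}\mbox{-}\hat\Lambda).
\]
\end{corollary}

\begin{proof}
We may assume that $\Lambda$ is connected. There are full exact embeddings
\[
\per\Lambda\to\Db(\md{\Lambda})\to\underline{\mathsf{mod}}\mbox{-}\hat\Lambda,
\]
which are equivalences when $\Lambda$ has finite global dimension \cite{Happel}. This settles the piecewise hereditary case, and the derived-discrete case is in \cite{BK}. In all other cases $\KG\mathsf{Ab}(\per\Lambda)$ is undefined by Theorem~\ref{thm:A}. The embeddings induce exact faithful functors between the abelianisations, so both dimensions in the statement are undefined.
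\end{proof}

\section{Indecomposable complexes for algebras that are not derived-discrete}\label{sec:ind}

In this section we prove Theorem~\ref{thm:B}. We shall find an indecomposable object that is not pure-injective inside the total complex of a one-parameter family. A complex of projective modules is \emph{minimal} if the image of its differential lies in the radical.

\begin{lemma}\label{lem:curve}
Suppose that $\Lambda$ is not derived-discrete. Then there are a finite-dimensional graded projective module $P$, a smooth irreducible affine curve $C$, and an algebraic family $(d(s))_{s\in C}$ of differentials on $P$ with the following properties. Each $X_s=(P,d(s))$ is an indecomposable minimal complex, and each isomorphism class occurs for only finitely many $s$.
\end{lemma}

\begin{proof}
Take infinitely many non-isomorphic objects of $\Db(\md{\Lambda})$ with the same cohomology dimensions, concentrated in degrees $[a,b]$. Each is determined by the part of its minimal projective resolution in degrees $[a-1,b]$, and these parts have bounded dimension. Passing to their summands, we find infinitely many non-isomorphic indecomposable minimal complexes with the same underlying graded module $P$.

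The graded automorphism group of $P$ acts on the variety of minimal differentials, and the orbits are the isomorphism classes. The indecomposable complexes form a constructible subset. Divide this subset into finitely many irreducible locally closed pieces, on each of which the orbit dimension is constant. Every orbit meets every piece in a closed subset of that piece. Some piece contains points from two different orbits, and we join them by an irreducible curve inside the piece \cite[\S 6]{Mumford}. This curve meets each orbit in a finite set. Let $C$ be a smooth affine open part of it.
\end{proof}

\begin{setup}\label{set:family}
In the situation of Lemma~\ref{lem:curve}, let $R=\kk[C]$ and $S=R\otimes R=\kk[C\times C]$. Let $X=P\otimes R$ be the total complex of the family. It is a bounded minimal complex of projective $\Lambda$-modules. Let $\mathsf E$ be its ring of $\Lambda$-linear chain endomorphisms, which contains $R$.

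Put $W=\End_\kk(R)$. This is an $S$-module via $(a\otimes b)w=a\circ w\circ b$. We regard $S$-modules as $R$-modules through the first factor. Let $U^j$ be the finite-dimensional space of $\Lambda$-endomorphisms of $P$ of degree $j$, and define an $S$-linear map
\[
\partial\colon U^0\otimes S\to U^1\otimes S,\qquad(\partial g)(s,t)=d(s)g(s,t)-g(s,t)d(t).
\]
The $\Lambda$-endomorphisms of $X$ of degree $j$ form the space $U^j\otimes W$, so $\mathsf E=\ker(\partial\otimes_SW)$. Let $\mathsf J\subseteq\mathsf E$ be the image of $(\ker\partial)\otimes_SW$. Extending $\partial$ to a free resolution of its cokernel gives an isomorphism of left $R$-modules
\begin{equation}\label{eq:tor}
\mathsf E/\mathsf J\cong\Tor_1^S(\coker\partial,W).
\end{equation}
\end{setup}

\begin{lemma}\label{lem:nil}
Every element of $\mathsf J$ is nilpotent.
\end{lemma}

\begin{proof}
Let $g_1,\dots,g_n\in\ker\partial$, where $n=2^{\dim P}$. Each $g_i(s,t)$ is a chain map $X_t\to X_s$. Consider
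\[
g_1(s_0,s_1)\,g_2(s_1,s_2)\cdots g_n(s_{n-1},s_n)\in U^0\otimes R^{\otimes(n+1)}.
\]
By the Harada--Sai lemma, this function vanishes at each point of $C^{n+1}$ where $X_{s_{i-1}}\not\cong X_{s_i}$ for all $i$. Such points are dense, so the function is zero. For $w_1,\dots,w_n\in W$, the product of the elements $g_i\otimes w_i$ in $\mathsf E$ is the image of this function under the linear map induced by $r_0\otimes\dots\otimes r_n\mapsto r_0w_1r_1\cdots w_nr_n$. So every product of $n$ elements of $\mathsf J$ is zero.
\end{proof}

\begin{lemma}\label{lem:fg}
The left $R$-module $\mathsf E/\mathsf J$ is finitely generated.
\end{lemma}

\begin{proof}
The ring $S$ is a regular domain of dimension two. By \eqref{eq:tor} and a prime filtration of $\coker\partial$, it suffices to show that $\Tor_1^S(S/\fp,W)$ is finitely generated over $R$ for each prime $\fp$. This is clear for $\fp=0$. Since $W\cong\Hom_R(S,R)$ and $S$ is free over $R$, we have $\Ext^i_S(L,W)\cong\Ext^i_R(L,R)$ for every $S$-module $L$.

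If $\fp$ has height one, it is invertible, and
\[
\Tor_1^S(S/\fp,W)=\ker(\fp\otimes_SW\to W)\cong\Hom_S(\fp^{-1}/S,W)\cong\Hom_R(\fp^{-1}/S,R).
\]
Being a finitely generated torsion $S$-module, $\fp^{-1}/S$ has finite rank over $R$. So its $R$-dual embeds in a free module of finite rank.

If $\fp$ is maximal, then $\RHom_S(S/\fp,S)\cong\Sigma^{-2}S/\fp$. Hence
\[
\Tor_1^S(S/\fp,W)\cong\Ext^1_S(S/\fp,W)\cong\Ext^1_R(S/\fp,R),
\]
which is one-dimensional.
\end{proof}

\begin{theorem}\label{thm:nonlocal}
If $\Lambda$ is not derived-discrete, then some bounded complex of countably generated projective modules is indecomposable with non-local endomorphism ring, both in $\KP$ and in $\DM$.
\end{theorem}

\begin{proof}
We work in Setup~\ref{set:family}. Let $e_1,e_2,\dots$ be orthogonal idempotents of $\mathsf E$. By Lemma~\ref{lem:fg}, the chain of $R$-submodules $\mathsf Ee_1+\dots+\mathsf Ee_n+\mathsf J$ becomes stationary. So for large $n$ we have $e_{n+1}\in\mathsf Ee_1+\dots+\mathsf Ee_n+\mathsf J$. Multiplying on the right by $e_{n+1}$ gives $e_{n+1}=xe_{n+1}$ with $x\in\mathsf J$, and so $e_{n+1}=0$ by Lemma~\ref{lem:nil}. Thus $X$ is a finite direct sum of indecomposable complexes.

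Suppose that all these summands have local rings of chain endomorphisms. Then $\overline{\mathsf E}=\mathsf E/\rad\mathsf E$ is semisimple artinian. Let $f\in R$ be non-constant. The eigenspaces of left multiplication by $f$ on $\overline{\mathsf E}$ are independent right ideals, so only finitely many are nonzero. Hence $f-\lambda$ is invertible in $\overline{\mathsf E}$, and so in $\mathsf E$, for almost all $\lambda\in\kk$. But $f-\lambda$ is not surjective on $X=P\otimes R$ when $\lambda$ is one of the infinitely many values of $f$ on $C$. This is a contradiction.

So some indecomposable summand $X'$ of $X$ has a non-local ring of chain endomorphisms. As $X'$ is minimal, its null-homotopic endomorphisms form a nilpotent ideal. Therefore $X'$ is still indecomposable, with non-local endomorphism ring, in $\KP$. A bounded complex of projectives has the same endomorphism ring in $\DM$.
\end{proof}

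\begin{proof}[Proof of Theorem~\ref{thm:B}]
Assume (1). If $\Lambda$ is piecewise hereditary of Dynkin type, then $\KP\simeq\DM$, and every object is a direct sum of indecomposable perfect complexes. So the indecomposable objects are endofinite. Otherwise it is proved in \cite{ALPP} that every indecomposable object of $\KP$ is a string complex, and that string complexes are endofinite. The indecomposable objects of the localising subcategory $\DM$ are then endofinite as well. So (1) implies (2) by (Z3). Next, (2) implies (3) by (Z2), and (3) implies (1) by Theorem~\ref{thm:nonlocal}.
\end{proof}

\begin{remark}
A category with countable Ziegler spectrum is sparse. Conversely, if $\kk$ is countable then $\Zg(\KP)$ has only countably many basic open sets, so it is countable whenever its Cantor-Bendixson rank is defined. Thus, for a connected algebra over a countable algebraically closed field, $\Zg(\KP)$ is countable exactly when $\Lambda$ is derived-discrete or piecewise hereditary of Euclidean type.
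\end{remark}

\end{document}
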